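# Two positive sofic entropies from 8 < 9

Claude

*Autonomous unpublished manuscript*

**Abstract.** Airey, Bowen and Lin proved that a mixing subshift of finite type can have two different positive sofic entropies. We give a short, self-contained proof using the hard-core shift with nine symbols over $F_2\times\mathbb Z/2$. Both sofic approximations are double covers of the same finite quotients of $F_2$. Over a quotient with $n$ elements, one double cover has at least $9^n$ legal labellings, while the average double cover has at most $8^n$.

## 1. Introduction

Sofic entropy was introduced by Bowen [4] for measure-preserving actions and by Kerr and Li [8] for topological actions. The entropy $h_\Sigma(\Gamma\curvearrowright X)$ is defined relative to a sofic approximation $\Sigma$ of the group $\Gamma$. In the early examples of dependence on $\Sigma$, one of the values was $-\infty$; see [5, Theorem 4.1]. Airey, Bowen and Lin found the first mixing example without this degeneracy.

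**Theorem A** ([1, Theorem 1.1]). *There exist a countable group $\Gamma$, a mixing action $\Gamma\curvearrowright X$ by homeomorphisms of a compact metrizable space, and two sofic approximations $\Sigma_1,\Sigma_2$ to $\Gamma$ such that*
$$0<h_{\Sigma_1}(\Gamma\curvearrowright X)<h_{\Sigma_2}(\Gamma\curvearrowright X)<\infty .$$

We prove Theorem A in the following concrete form. Let $F_2$ be the free group on $a,b$, let $t$ have order two, and put
$$\Gamma=F_2\times\langle t\rangle,\qquad S=\{a,a^{-1},b,b^{-1},t\},$$
$$X=\bigl\{x\in\{0,1,\dots,8\}^\Gamma:\ x(g)\,x(gs)=0\ \text{ for all } g\in\Gamma,\ s\in S\bigr\}.$$
Thus, of any two neighbours in the Cayley graph, at least one is labelled $0$. The group acts by $(gx)(f)=x(g^{-1}f)$.

**Theorem B.** *The subshift of finite type $X$ is mixing, and $\Gamma$ has sofic approximations $\Sigma_1,\Sigma_2$, consisting of homomorphisms, such that*
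$$\tfrac16\log 9\ \le\ h_{\Sigma_1}(\Gamma\curvearrowright X)\ \le\ \tfrac12\log 8\ <\ \tfrac12\log 9\ \le\ h_{\Sigma_2}(\Gamma\curvearrowright X)\ \le\ \log 9 .$$

As in [1], the group is virtually free. Section 4 gives a variant whose alphabet, like that of [1], has two symbols.

### Previous proofs

The proof in [1] compares proper 2-colourings of uniform and planted random hypergraphs. It uses first and second moment computations, concentration and local convergence for the planted model, and a rigidity analysis of clusters of colourings.

The simplest earlier route that we know comes from the work of Li and Liu [10] on sofic mean dimension. They use the hard-core shift over $F_2$ with alphabet $[0,1]$ and construct two sofic approximations. One is bipartite. The other is selected from pairs of uniform random permutations and has asymptotic independence ratio between $1/5$ and $9/20$. Their theorems concern mean dimension, but replacing $[0,1]$ by a large finite alphabet turns their argument into a proof of Theorem A. Besides the elementary facts about hard-core shifts and the bipartite construction, that route needs three steps:

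1. a proof that random permutations are asymptotically free;
2. an asymptotic first moment estimate for independent sets, obtained from Stirling's formula and an evaluation of the resulting rate function;
3. a diagonal selection of permutations that satisfy both conclusions.

### What is new

The new idea is to randomize only a double cover of a fixed finite quotient, and to include the deck transformation $t$ in the acting group. Then *every* choice of covers is a sofic approximation, so steps 1 and 3 disappear. A cover is specified by independent bits, so step 2 becomes the finite calculation
$$\sum_{A\subseteq\{1,\dots,n\}}16^{|A|}\cdot 2^{-2(2|A|-n)}=8^n .$$
The second approximation comes from the same construction, with all bits equal to $1$. The proof uses only the definition of sofic entropy and quotes no theorem.

Several ingredients are familiar. The two lemmas of Section 2 are routine consequences of having a safe symbol; compare [10]. Positivity of sofic entropy for hard-core shifts appears in [2, Example 6.6]. Random double covers are a standard tool in graph theory [3], and duplicating symbols to give them more weight is a device of Burton and Steif [6]. In statistical physics it is known that bipartite and random graphs with the same local limit can have different free energies; see the discussion in [7].

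## 2. Entropy of hard-core shifts

### Definitions

Let $G$ be a countably infinite group. We need only one kind of sofic approximation. Call a sequence $\Sigma=(\sigma_i)$ of homomorphisms $\sigma_i:G\to\operatorname{Sym}(V_i)$, with $V_i$ finite and nonempty, *eventually free* if for each $g\ne1$ the permutation $\sigma_i(g)$ has no fixed point for all large $i$. Such a sequence is exactly multiplicative and asymptotically free, so it is a sofic approximation. We write $gv$ for $\sigma(g)v$ when the action $\sigma$ is understood.

Let $Y\subseteq\mathcal A^G$ be a subshift over a finite alphabet, and let $\sigma$ be an action of $G$ on a finite set $V$. The *name* of a labelling $\varphi:V\to\mathcal A$ at $v\in V$ is the point $\Pi_v\varphi\in\mathcal A^G$ given by
$$(\Pi_v\varphi)(g)=\varphi(g^{-1}v).$$
For an open set $O\supseteq Y$ in $\mathcal A^G$ and $\varepsilon>0$, let $\Omega(O,\varepsilon,\sigma)$ be the set of labellings $\varphi$ such that $\Pi_v\varphi\notin O$ for at most $\varepsilon|V|$ points $v$. As in [1, §2], the sofic entropy is
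$$h_\Sigma(G\curvearrowright Y)=\inf_{O}\ \inf_{\varepsilon>0}\ \limsup_{i\to\infty}\frac{\log|\Omega(O,\varepsilon,\sigma_i)|}{|V_i|}.$$

The action on $Y$ is *mixing* if, for any nonempty open $U,U'\subseteq Y$, we have $gU\cap U'\neq\emptyset$ for all but finitely many $g\in G$.

### Two elementary lemmas

Fix an integer $q\ge1$ and a finite set $S=S^{-1}\subseteq G\setminus\{1\}$. In this section $Y$ is the *hard-core shift*
$$Y=\bigl\{x\in\{0,\dots,q\}^G:\ x(g)x(gs)=0\ \text{ for all }g\in G,\ s\in S\bigr\}.$$

**Lemma 1.** *The shift $Y$ is mixing.*

*Proof.* It suffices to consider the cylinder sets $U,U'$ of points of $Y$ that agree on a finite set $D$ with given points $x,y\in Y$, respectively. Let $g$ lie outside the finite set $(D\cup DS)D^{-1}$. Then $gD$ and $D$ are disjoint, and no pair $\{f,fs\}$ with $s\in S$ meets both. The configuration equal to $gx$ on $gD$, to $y$ on $D$, and to $0$ elsewhere therefore lies in $Y$. It belongs to $gU\cap U'$. ∎

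Given an action $\sigma$ on a finite set $V$, call $\varphi:V\to\{0,\dots,q\}$ *legal* if $\varphi(v)\varphi(sv)=0$ for all $v\in V$ and $s\in S$. Let $Z(\sigma)$ be the number of legal labellings.

**Lemma 2.** *For every eventually free sequence $\Sigma=(\sigma_i)$,*
$$h_\Sigma(G\curvearrowright Y)=\limsup_{i\to\infty}\frac{\log Z(\sigma_i)}{|V_i|}.$$

*Proof.* With $w=g^{-1}v$, we have $(\Pi_v\varphi)(g)\,(\Pi_v\varphi)(gs)=\varphi(w)\varphi(s^{-1}w)$. So all names of a legal labelling lie in $Y$. Hence $|\Omega(O,\varepsilon,\sigma)|\ge Z(\sigma)$ for all $O$ and $\varepsilon$, which proves "$\ge$".

For "$\le$", take $O=\{x:\ x(1)x(s)=0\text{ for all }s\in S\}$ and $0<\varepsilon<1$. Put $N=|V|$. Call $v$ *bad* for $\varphi$ if $\varphi(v)\varphi(sv)\ne0$ for some $s\in S$, or equivalently if $\Pi_v\varphi\notin O$. Changing the labels of all bad points to $0$ gives a legal labelling. We can recover $\varphi$ from this legal labelling, the set of bad points, and their original nonzero labels. Therefore
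$$\frac{|\Omega(O,\varepsilon,\sigma)|}{Z(\sigma)}\le\sum_{j\le\varepsilon N}\binom Njq^j\le\sum_{j=0}^N\binom Njq^j\varepsilon^{\,j-\varepsilon N}=\bigl(\varepsilon^{-\varepsilon}(1+q\varepsilon)\bigr)^N .$$
Since $\varepsilon^{-\varepsilon}(1+q\varepsilon)\to1$ as $\varepsilon\to0$, the lemma follows. ∎

## 3. Proof of Theorem B

We return to $\Gamma$, $S$ and $X$ from the introduction, so $q=8$.

### Double covers

Let $Q$ be a finite quotient group of $F_2$ in which $a$ and $b$ are nontrivial. Put $n=|Q|$ and $V=Q\times\mathbb Z/2$. For any function
$$c:Q\times\{a,b\}\to\mathbb Z/2,$$
define three permutations of $V$ by
$$a(u,z)=(au,\ z+c(u,a)),\qquad b(u,z)=(bu,\ z+c(u,b)),\qquad t(u,z)=(u,\ z+1).$$
The third is an involution commuting with the first two, so they define an action $\sigma_c$ of $\Gamma$ on $V$. Looking at the first coordinate, and at the formula for $t$, shows the following.

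> $(*)$ For every $c$, the element $t$ has no fixed point in $V$. If $f\in F_2$ is nontrivial in $Q$, then neither $f$ nor $ft$ has a fixed point in $V$.

**Lemma 3.**

1. *For every $c$, we have $Z(\sigma_c)\ge 9^{n/3}$.*
2. *For $c\equiv1$, we have $Z(\sigma_c)\ge9^n$.*
3. *For some $c$, we have $Z(\sigma_c)\le 8^n$.*

*Proof.* Call $I\subseteq V$ *independent* if $I\cap SI=\emptyset$. In that case all $9^{|I|}$ labellings that vanish outside $I$ are legal.

(1) By $(*)$, no element of $S$ has a fixed point. So a maximal independent set $I$ satisfies $I\cup SI=V$. Since $|S|=5$, this gives $6|I|\ge 2n$.

(2) When $c\equiv 1$, every element of $S$ changes the second coordinate. So $Q\times\{0\}$ is independent.

(3) Choose the $2n$ bits $c(u,s)$ independently and uniformly. Call a labelling a *candidate* if each fibre $\{u\}\times\mathbb Z/2$ contains at most one nonzero label. This notion does not depend on $c$. Every legal labelling is a candidate, because $t\in S$.

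A candidate is specified by the set $A\subseteq Q$ of fibres that contain a nonzero label and, for each $u\in A$, the position $z_u\in\mathbb Z/2$ and the value in $\{1,\dots,8\}$ of that label. So there are $16^{|A|}$ candidates with a given set $A$.

Fix one of them. Suppose $s\in\{a,b\}$ and both $u$ and $su$ lie in $A$. Legality requires $s(u,z_u)\neq(su,z_{su})$, that is,
$$c(u,s)=z_u+z_{su}+1 .$$
For each of the two choices of $s$, there are $|A\cap s^{-1}A|\ge 2|A|-n$ such points $u$. Distinct pairs $(u,s)$ prescribe distinct bits. The candidate is therefore legal with probability at most $2^{-2(2|A|-n)}$. Summing over the candidates gives
$$\mathbb E\,Z(\sigma_c)\ \le\ \sum_{A\subseteq Q}16^{|A|}\cdot2^{-2(2|A|-n)}\ =\ \sum_{A\subseteq Q}4^n\ =\ 8^n .$$
Some $c$ gives a value no larger than the average. ∎

### The two sofic approximations

For each $i\ge1$, choose a finite quotient $Q_i$ of $F_2$ in which every nonempty reduced word of length at most $i$ is nontrivial.

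Such quotients exist because $F_2$ is residually finite; we recall the standard proof. On the ball of radius $i$ in $F_2$, extend the partially defined injections $w\mapsto aw$ and $w\mapsto bw$ to permutations. Let $Q_i$ be the group they generate. A reduced word $w$ of length at most $i$ sends $1$ to $w$, so it is nontrivial in $Q_i$ if $w\ne1$.

By $(*)$, *any* choice of functions $c_i:Q_i\times\{a,b\}\to\mathbb Z/2$ gives an eventually free sequence $(\sigma_{c_i})$ of actions on the sets $V_i=Q_i\times\mathbb Z/2$. Define $\Sigma_1$ by choosing $c_i$ as in Lemma 3(3), and define $\Sigma_2$ by choosing $c_i\equiv1$.

We have $|V_i|=2|Q_i|$, and there are $9^{|V_i|}$ labellings of $V_i$ in all. Lemmas 2 and 3 now give
$$\tfrac16\log9\le h_{\Sigma_1}(\Gamma\curvearrowright X)\le\tfrac12\log8,\qquad \tfrac12\log 9\le h_{\Sigma_2}(\Gamma\curvearrowright X)\le\log9 .$$
The action is mixing by Lemma 1. This proves Theorem B, and hence Theorem A. ∎

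## 4. Complements

Nothing in this section is needed for the proof above.

### Two symbols suffice

Let $\Gamma'=\Gamma\times\mathbb Z/3\cong F_2\times\mathbb Z/6$ and $S'=S\times\mathbb Z/3$. Let $X'\subseteq\{0,1\}^{\Gamma'}$ be the corresponding hard-core shift with $q=1$. It is the space of independent sets in a Cayley graph of $\Gamma'$, and it is mixing by Lemma 1.

Let $\Gamma'$ act on $V\times\mathbb Z/3$ by the product of $\sigma_c$ and translation. Over the quotients $Q_i$, these actions again form eventually free sequences.

A binary labelling of $V\times\mathbb Z/3$ is a labelling of $V$ by vectors in $\{0,1\}^3$. It is legal exactly when, for all $v\in V$ and $s\in S$, at least one of the vectors at $v$ and $sv$ is zero. This is the counting problem of Lemma 3 with seven nonzero symbols in place of eight. The lower bounds become $8^{n/3}$ and $8^n$, and the bound on the average becomes
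$$\sum_{A\subseteq Q}14^{|A|}\cdot 2^{-2(2|A|-n)}=4^n\left(1+\tfrac{14}{16}\right)^n=\left(\tfrac{15}2\right)^n .$$
The finite sets now have $6n$ points. By Lemma 2, we obtain sofic approximations $\Sigma_1',\Sigma_2'$ with
$$\tfrac1{18}\log 8\le h_{\Sigma_1'}(\Gamma'\curvearrowright X')\le\tfrac16\log\tfrac{15}2<\tfrac16\log 8\le h_{\Sigma'_2}(\Gamma'\curvearrowright X')\le\log 2 .$$

### Every intermediate value occurs

It is remarked in [1] that the nonnegative sofic entropies of an action form an interval. For $X$, one sees directly that every $h\in[\frac12\log8,\frac12\log9]$ is attained.

Suppose $c$ and $c'$ differ only at $(u,s)$. Setting both labels in the fibre over $u$ to $0$ sends $\sigma_c$-legal labellings to $\sigma_{c'}$-legal labellings. This map is at most $17$-to-one, so $Z(\sigma_c)\le17\,Z(\sigma_{c'})$.

Now move from the function in Lemma 3(3) to the constant function $1$, changing one bit at a time. The first $c$ on this path with $Z(\sigma_c)\ge e^{2nh}$ also satisfies $Z(\sigma_c)\le17e^{2nh}$. By Lemma 2, making this choice over each $Q_i$ gives a sofic approximation with entropy exactly $h$.

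### The pseudometric definition

Lemma 2 can also be checked directly from the definition of entropy in [9]. Take the generating pseudometric that equals $1$ when $x(1)\ne y(1)$ and $0$ otherwise. That definition then counts the labellings $\varphi(v)=\psi(v)(1)$ that arise from maps $\psi:V\to Y$ which are equivariant, up to normalized $\ell^2$-error $\delta$, under each element of a finite set $F\subseteq G$.

Every legal $\varphi$ arises in this way, from the exactly equivariant map $v\mapsto\Pi_v\varphi$. Conversely, suppose $F\supseteq S$. Then all but at most $|S|\delta^2|V|$ points $v$ satisfy $\varphi(sv)=\psi(v)(s^{-1})$ for every $s\in S$. These points are not bad, since $\psi(v)\in Y$. So both estimates in the proof of Lemma 2 apply, with $\varepsilon=|S|\delta^2$.
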